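\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cls}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\NC}{\cls{NC}}
\newcommand{\AC}{\cls{AC}}
\newcommand{\LS}{\cls{L}}
\newcommand{\dcfl}{\cls{LogDCFL}}
\newcommand{\mtl}{\ensuremath{\mathit{MTL}}}
\newcommand{\ltl}{\ensuremath{\mathit{LTL}}}
\newcommand{\ltlf}{\ensuremath{\mathit{LTL}[\mathsf F]}}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\Si}{\mathbin{\mathsf S}}
\newcommand{\F}{\mathsf F}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\val}{\mathit{val}}

\begin{document}
\title{Path Checking for Linear and Metric Temporal Logic:\\ An $\NC^2$ Algorithm and a Nearly Matching\\ Conditional Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the parallel complexity of evaluating a temporal formula on one finite word. For \ltl\ this problem has been known since 2009 to lie between $\NC^1$ and $\AC^1(\dcfl)$. We show that it is in $\NC^2$, even for \mtl\ with past, and hence that it needs only depth and space $O(\log^2 N)$. We also show that, under the weak Karchmer--Raz--Wigderson conjecture, the fragment with the single modality $\F$ already requires depth $\Omega(\log^2 N/\log\log N)$. Under that conjecture the problem is therefore not in $\NC^1$, and its depth is determined up to a factor of $\log\log N$. The algorithm records the action of a context only on signals that are given by a first and a last position, and recovers its action on any other signal in logarithmic depth. The same method evaluates upward stratified monotone planar circuits in logarithmic space, improving the \dcfl\ bound of 1999.
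\end{abstract}

\section{Introduction}
Temporal logics are used to specify the executions of reactive systems. The most basic algorithmic question about such a logic is \emph{path checking}: given a formula and a single finite word, does the word satisfy the formula? It underlies offline monitoring and testing. Dynamic programming answers it in polynomial time, but its precise complexity has been hard to find.

The question was raised for \ltl\ by Demri and Schnoebelen \cite{DS02} and by Markey and Schnoebelen \cite{MS03}. The only known lower bound is $\NC^1$-hardness, which holds without any temporal operator. Kuhtz and Finkbeiner \cite{KF09,KF12} placed the problem in $\AC^1(\dcfl)$, which gives circuit depth and space $O(\log^3 N)$ on inputs of length $N$. Their algorithm contracts the formula in logarithmically many rounds, and in each round it evaluates monotone planar circuits. Bundala and Ouaknine \cite{BO14} extended this bound to Metric Temporal Logic (\mtl) and gave an $\AC^1$ algorithm for the unary fragment of \ltl. They also identified an obstacle: any better algorithm for \ltl\ would improve the evaluation of upward layered monotone circuits.

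Such circuits have been studied for a long time. The \emph{upward stratified} ones, whose inputs all lie on the bottom level, were treated by Goldschlager \cite{Gol80} and by Dymond and Cook \cite{DC89}. Barrington, Lu, Miltersen and Skyum \cite{BLMS99} placed their evaluation in \dcfl. Later work extended this bound to wider classes of circuits without lowering it \cite{LMS09,CD06,DG22}. For \emph{upward layered} circuits, which may have inputs on every level, the known bound is $\AC^1(\dcfl)$ \cite{LMS09}.

In this paper we improve these bounds and give evidence that the new bound for path checking is almost optimal. Our main results are the following (see Figure~\ref{fig:results}).
\begin{itemize}
\item Path checking for \mtl\ with past, and so for \ltl, is in $\NC^2\cap\AC^1(\LS)$. The same holds for the evaluation of upward layered monotone circuits.
\item Upward stratified monotone circuits can be evaluated in logarithmic space.
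\item If the weak Karchmer--Raz--Wigderson (KRW) conjecture holds, then path checking requires depth $\Omega(\log^2N/\log\log N)$, already for the unary future fragment \ltlf. Without any conjecture, depth $O(\log^{2-\epsilon}N)$ for \ltlf\ would give a polynomial improvement of the Paterson--Valiant theorem on size versus depth.
\end{itemize}

Our method resembles an idea of Pandya and Shah \cite{PS12}, who used it for satisfiability and expressiveness. They observed that the truth of a unary timed modality is fixed, on the whole word or on each unit interval, by the \emph{first} and \emph{last} occurrences of its argument in a few places. Thus a few positions can stand for a whole truth signal. With binary modalities this fails, since a subformula may change its value at every position. We work instead with \emph{contexts}, that is, formulas with one hole. We tabulate a context, together with its inner parts, only on the quadratically many signals that consist of one interval. An arbitrary signal is a sequence of such intervals, and the table tells us how long each would survive alone. Their interaction turns out to be a confluent rewriting process. The main technical step is to decide the outcome of this process in logarithmic depth.

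\begin{figure}
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & Known before & This paper\\
\hline
\ltl\ and \mtl\ path checking & $\AC^1(\dcfl)$ & $\NC^2\cap\AC^1(\LS)$\\
Upward layered monotone circuits & $\AC^1(\dcfl)$ & $\NC^2\cap\AC^1(\LS)$\\
Upward stratified monotone circuits & \dcfl & \LS\\
\hline
Lower bound, from \ltlf\ up to \mtl & $\NC^1$-hard & depth $\Omega(\log^2N/\log\log N)$\\
 & & under weak KRW\\
\hline
\end{tabular}
\caption{Old and new bounds. The three upper bounds are unconditional.}
\label{fig:results}
\end{figure}

\section{\mtl, Layers and Weighted Words}
\begin{definition}{[Timed Words]}
A timed word is a sequence $\rho=(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with $n\geq1$, where each $\sigma_i$ is a set of propositions and $\tau_1\leq\cdots\leq\tau_n$ are rationals.
\end{definition}
Let $I$ range over real intervals with end-points in $\mathbb N\cup\{\infty\}$, and let $e\in\{0,1\}$. The formulas of \mtl\ are
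\[
\phi::=\top\mid p\mid\neg\phi\mid\phi\land\phi\mid\phi\lor\phi\mid\phi\U^e_I\phi\mid\phi\Si^e_I\phi .
\]
Propositions and Boolean connectives have their usual meaning, and
\[
\rho,i\models\phi\U^e_I\psi \quad\text{iff}\quad
\begin{array}[t]{l}
\text{there is $j\geq i+e$ with $\tau_j-\tau_i\in I$ and $\rho,j\models\psi$,}\\
\text{such that $\rho,k\models\phi$ for all $k$ with $i+e\leq k<j$.}
\end{array}
\]
The modality $\Si^e_I$ is the mirror image. We include both the strict ($e=1$) and the non-strict ($e=0$) forms, so our results cover either convention. The next-step modality is $\neg\top\U^1_I\phi$. In \ltl\ every interval is $[0,\infty)$. In \ltlf\ the only modality is $\F\phi=\top\U^e_{[0,\infty)}\phi$, for one fixed value of $e$.

\emph{Path checking} asks whether $\rho,1\models\phi$. The formula is written as a string, the sets $\sigma_i$ as a Boolean matrix, and all numbers in binary. We write $N$ for the length of the input.

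Each binary operator has a dual, obtained by negating both operands and the result. Using duals, we can push all negations to the leaves in logarithmic space. A formula in this \emph{normal form} is a tree whose inner nodes have two children and whose leaves are literals or constants.

\paragraph{Circuits.} Unless stated otherwise, circuits have fan-in two, and \emph{uniform} means logspace-uniform. The class $\NC^i$ is given by uniform circuits of polynomial size and depth $O(\log^iN)$. The class $\AC^1(\mathcal C)$ is given by uniform circuits of polynomial size, unbounded fan-in and logarithmic depth, with oracle gates for $\mathcal C$. We use the standard facts $\NC^1\subseteq\LS\subseteq\NC^2\subseteq\cls{DSPACE}(\log^2N)$ \cite{Bor77}.

\subsection{Layers}
A \emph{signal} is a vector $x\in\{0,1\}^n$, and we call $0$ and $1$ \emph{colours}. For an interval $J$ of positions, possibly empty, the \emph{interval signal} $\chi^\gamma_J$ has colour $\gamma$ on $J$ and $1-\gamma$ elsewhere. We write $\bar0$ and $\bar1$ for the constant signals.

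\begin{definition}{[Layers, Stacks and Tables]}
A \emph{layer} is a map $f$ from signals to signals of the following kind. It has a type, $\lor$ or $\land$. Each position $i$ has either a constant or a nonempty \emph{window} $[l(i),r(i)]$, and $l,r$ are non-decreasing on the positions with windows. The bit $f(x)(i)$ is the constant, or the disjunction (for type $\lor$) or conjunction (for type $\land$) of $x$ over the window.

A \emph{stack} is a sequence of layers $f_1,\ldots,f_m$. Put $F_t=f_t\circ\cdots\circ f_1$, with $F_0$ the identity. The \emph{table} of the stack lists $F_t(\chi^\gamma_J)$ for all $0\leq t\leq m$, all intervals $J$ and both colours $\gamma$.
\end{definition}

The following observation is essentially that of \cite{KF12,BO14}. Once one operand is known, its first occurrences turn a binary modality into a unary one.

\begin{proposition}\label{prop:layer}
Fix a timed word, a binary operator or its dual, and a signal $s$ for one operand. The map from the signal of the other operand to the signal of the result is a layer.
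\end{proposition}
\begin{proof}
For $\land$ and $\lor$, each position has a constant or the window $[i,i]$. Layers are closed under dualising and under reversing the positions, so it remains to treat $\U^e_I$. Let $c(i)$ be the least $j\geq i+e$ for which $\tau_j-\tau_i$ meets the lower constraint of $I$, or $n+1$ if there is none. Let $d(i)$ be the greatest $j$ for which $\tau_j-\tau_i$ meets the upper constraint, or $0$ if there is none. Both functions are non-decreasing, and the possible witnesses for $i$ form $[c(i),d(i)]$.

\smallskip\noindent\textbf{Case 1:} $s\U^e_I x$. Let $b(i)$ be the first position $\geq i+e$ where $s$ is $0$, or $n+1$. The result at $i$ is the disjunction of $x$ over $[c(i),\min(d(i),b(i))]$, and it is the constant $0$ if this interval is empty.

\smallskip\noindent\textbf{Case 2:} $x\U^e_I s$. Let $b(i)$ be the first position $\geq c(i)$ where $s$ is $1$, or $n+1$. If $b(i)>d(i)$, the result is $0$. Otherwise it is the conjunction of $x$ over $[i+e,b(i)-1]$, and it is the constant $1$ if this interval is empty.

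\smallskip\noindent In both cases $b$ is non-decreasing, and so are the ends of the windows. \qed
\end{proof}

\subsection{Weighted Words}
Fix a set of \emph{cells} $[0,2^h]$. A \emph{weighting} assigns a natural number $w_\gamma(J)$ to each colour $\gamma$ and each nonempty interval $J$ of cells, such that
\begin{itemize}
\item[](W1) $w_\gamma(J)\leq w_\gamma(J')$ whenever $J\subseteq J'$, and
\item[](W2) $w_\gamma(J)\equiv\gamma\pmod 2$.
\end{itemize}
A \emph{word} $y$ is a colouring of a nonempty interval of cells. We write $y|_K$ for its restriction to an interval $K$, and $y[K:=u]$ for the result of overwriting $K$ by the word or colour $u$. A \emph{run} of $y$ is a maximal monochrome interval. A run $R$ of colour $\gamma$ has weight $w_\gamma(R)$. The first and last runs are the \emph{end runs}, and the others are \emph{inner}. By (W2), adjacent runs have different weights.

\begin{definition}{[Flips]}
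An inner run is \emph{flippable} if it is lighter than both adjacent runs. We write $y\to y'$ if $y'$ arises by changing the colour of one flippable run. This merges the run with its two neighbours.
\end{definition}

\begin{example}
Let $w_\gamma(J)=2|J|+\gamma$. The runs of $0^41^201^20^31^4$ have weights $8,5,2,5,6,9$, so only the single $0$ is flippable. Flipping it gives $0^41^50^31^4$. Now $0^3$ has become flippable, and we reach $0^41^{12}$.
\end{example}

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(a)] Flips keep monochrome intervals monochrome, and they never change the colour of an end run.
\item[(b)] If $y|_K\to^*u$, then $y\to^*y[K:=u]$.
\item[(c)] From every word $y$ one can reach exactly one word without flippable runs. We call it $\nf(y)$.
\item[(d)] If $y\to^*y'$ and $K$ is a run of $y'$ of colour $\gamma$, then $y|_K\to^*\bar\gamma$.
\end{enumerate}
\end{proposition}
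\begin{proof}
Part (a) is immediate. For (b), an inner run of $y|_K$ is also a run of $y$, and its neighbours in $y$ contain its neighbours in $y|_K$. By (W1), each flip can therefore be copied in $y$.

For (c), every flip lowers the number of runs. Two distinct flippable runs are not adjacent. Flipping one of them can only enlarge a neighbour of the other, which stays flippable. Hence the two flips commute, and the terminating relation $\to$ is confluent.

For (d), use induction on the number of flips, the case of none being trivial. If the last flip did not create $K$, apply the hypothesis. Otherwise $K$ is the union of three runs $A,R,B$ of the previous word, and $R$ was flipped. By the hypothesis and (b), $y|_K$ can be rewritten to the word with exactly these three runs. There $R$ is flippable. \qed
\end{proof}

\section{From Weighted Words to $\NC^1$}
The upper bound proofs in this and the next two sections draw on or resemble the following earlier ideas.
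\begin{itemize}
\item[i] Pandya and Shah \cite{PS12} represent truth signals by first and last positions. Our tables resemble this representation. A related use of monotone vectors underlies the algorithm for unary \ltl\ in \cite{BO14}.
\item[ii] Algorithms for stratified circuits follow intervals of equal values as they move and merge \cite{Gol80,DC89,BLMS99}. We replace the merging by flips. That locally minimal merges can be done in any order is familiar from agglomerative clustering \cite{Mur83}.
\item[iii] Kuhtz and Finkbeiner \cite{KF09} evaluate a formula by tree contraction. We keep this outer scheme, in the style of Brent \cite{Bre74}, and change what is stored and how it is combined.
\end{itemize}
What is new is Theorem~\ref{thm:words} below and its use with tables in Theorem~\ref{thm:stack}. We begin with a lemma that lets us forget the contents of an interval once we know that it becomes monochrome.

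\begin{lemma}\label{lem:fill}
If $y\to^*y'$ and the interval $J$ is monochrome of colour $\gamma$ in $y'$, then $\nf(y[J:=\gamma])=\nf(y)$.
\end{lemma}
\begin{proof}
We first prove a claim. \emph{Let $u,z$ be words on the same interval, such that $u\to^*\bar\gamma$ and $z$ has colour $\gamma$ wherever $u$ has. Then $z\to^*\bar\gamma$.}

We use induction on the length. If $u=\bar\gamma$, there is nothing to prove. Otherwise the last flip on the way to $\bar\gamma$ is made in a word with exactly three runs $A,R,B$, where $A$ and $B$ have colour $\gamma$ and
\[
w_{1-\gamma}(R)<\min(w_\gamma(A),w_\gamma(B)).
\]
By Proposition~\ref{prop:basic}(d), both $u|_A$ and $u|_B$ rewrite to $\bar\gamma$. By induction, so do $z|_A$ and $z|_B$. By (a)--(c), the end runs of $\nf(z)$ have colour $\gamma$ and contain $A$ and $B$ respectively. Suppose $\nf(z)\neq\bar\gamma$. Then it has a run of colour $1-\gamma$ inside $R$. By (W1), this inner run is lighter than both end runs. So an inner run of least weight is lighter than both end runs, and by (W2) it is lighter than its inner neighbours too. It is therefore flippable, a contradiction. This proves the claim.

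Now let $K$ be the run of $y'$ containing $J$. By (d), $y|_K\to^*\bar\gamma$. By the claim, also $y[J:=\gamma]|_K\to^*\bar\gamma$. By (b), both $y$ and $y[J:=\gamma]$ rewrite to $y[K:=\gamma]$, and (c) finishes the proof. \qed
\end{proof}

Fix a word $x$ on $[0,2^h]$. We consider words that agree with $x$ on a few stretches of equal length and are monochrome between these stretches.

\begin{definition}{[Patterns]}
A \emph{$k$-pattern} is a sequence $P=(G_0,\ldots,G_r)$ of nonempty coloured intervals of cells $G_i=[a_i,b_i]$, called \emph{patches}. All $a_i,b_i$ are multiples of $2^k$, and $a_i=b_{i-1}+2^k$ for $1\leq i\leq r$. The word $y_P$ on $[a_0,b_r]$ has the colour of $G_i$ on each $G_i$, and agrees with $x$ elsewhere.

A \emph{subpattern} consists of consecutive patches of $P$. A pattern is \emph{small} if it has at most five patches.
\end{definition}
The word of a subpattern is a restriction of $y_P$. By Proposition~\ref{prop:basic}(a), each patch lies within a single run of every word reachable from $y_P$. The \emph{final colour} of a patch in $P$ is its colour in $\nf(y_P)$. Two patches are \emph{joined} in $P$ if they lie in the same run of $\nf(y_P)$. The \emph{outcome} of $P$ lists the final colours and says which consecutive patches are joined.

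\begin{lemma}\label{lem:five}
Let $Q$ be a pattern such that no two patches are joined in any small subpattern of $Q$. Then:
\begin{enumerate}
\item No two patches are joined in $Q$.
\item The final colour of a patch $G$ in $Q$ equals its final colour in the subpattern formed by $G$ and the patches adjacent to it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=(G_0,\ldots,G_r)$. For part 1, suppose otherwise. On the way from $y_Q$ to $\nf(y_Q)$, consider the first word in which some run $K$ contains two patches.

\smallskip\noindent\textbf{Case 1:} This word is $y_Q$. Then two consecutive patches in $K$ are joined in the subpattern that they form, a contradiction.

\smallskip\noindent\textbf{Case 2:} $K$ has just been formed from three runs. Each of these contained at most one patch. So $K$ contains patches $G_i,\ldots,G_j$ with $1\leq j-i\leq2$, and it meets no other patch. Let $Q'$ consist of $G_{i-1},\ldots,G_{j+1}$, omitting any that do not exist. Then $Q'$ is small, and $K$ lies in the domain of $y_{Q'}$. By Proposition~\ref{prop:basic}(d) and (b), $y_{Q'}$ rewrites to a word in which $K$ is monochrome. So $G_i$ and $G_j$ are joined in $Q'$, a contradiction.

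\smallskip
For part 2, let $Q'$ be the stated subpattern. Let $K$ be the run of $\nf(y_Q)$ containing $G$, and let $\gamma$ be its colour. By part 1, $K$ meets no other patch, so it lies in the domain of $y_{Q'}$. By (d), (b) and (c),
\[
y_{Q'}\to^*y_{Q'}[K:=\gamma]\to^*\nf(y_{Q'}).
\]
If the colour of $K$ changed in the second part of this sequence, then $K$ would become a proper subset of a monochrome interval. By (b), (a) and (c), that interval would be monochrome in $\nf(y_Q)$. This is impossible, as $K$ is a run there. So $G$ has final colour $\gamma$ in $Q'$. \qed
\end{proof}

\begin{theorem}\label{thm:words}
Given a word $x$ on $[0,2^h]$ whose two end cells have colour $0$, and a weighting with $b$-bit values, one can decide whether $\nf(x)=\bar0$ by uniform circuits of depth $O(h+\log b)$ and size polynomial in $2^h$ and $b$.
\end{theorem}
\begin{proof}
We compute the outcomes of all small $k$-patterns for $k=0,1,\ldots,h$. There are $2^{O(h)}$ small patterns, and each outcome has at most nine bits. The $h$-pattern with the two patches $\{0\}$ and $\{2^h\}$, both of colour $0$, has the word $x$. Its patches are joined iff $\nf(x)=\bar0$.

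\smallskip\noindent\textbf{Case $k=0$.} The patches cover the domain of $y_P$. Hence every run of every reachable word is a union of consecutive patches. The outcome is determined by constantly many comparisons of weights, which take depth $O(\log b)$.

\smallskip\noindent\textbf{Case $k>0$.} Let $P$ be a small $k$-pattern. Between each two consecutive patches, insert the midpoint cell as a new patch, coloured as in $x$. This gives a $(k-1)$-pattern $Q$ with at most nine patches and $y_Q=y_P$. Now repeat the following step as long as possible.
\begin{quote}
Take the first small subpattern $Q'$ of $Q$ in which two consecutive patches are joined, and the first such pair $G,G'$. Let $\gamma$ be their final colour in $Q'$. In $Q$, replace $G$ and $G'$ by one patch of colour $\gamma$, namely the least interval $J$ containing both.
\end{quote}
There are at most eight steps, and $Q$ remains a $(k-1)$-pattern. A step replaces $y_Q$ by $y_Q[J:=\gamma]$. Since $J$ has colour $\gamma$ in $\nf(y_{Q'})$, Proposition~\ref{prop:basic}(b) and Lemma~\ref{lem:fill} show that $\nf(y_Q)$ does not change. So at the end $\nf(y_Q)=\nf(y_P)$, each patch of $P$ lies in a patch of $Q$, and Lemma~\ref{lem:five} applies to $Q$. By part 1, two patches of $P$ are joined iff they lie in the same patch of $Q$. By part 2, their final colours can be read from the outcomes of small subpatterns of $Q$.

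\smallskip\noindent\emph{Complexity.} Every pattern consulted in this procedure arises from $P$ by inserting the midpoints, merging some consecutive patches, assigning colours, and taking a small subpattern. The patterns that can arise in this way form a list of constant length, which depends on $P$ but not on $x$ or on the weights. So the outcome of $P$ is a Boolean function of at most four bits of $x$ and the outcomes of the patterns on this list. The function depends only on the number and colours of the patches of $P$, and it has constant size. Each level $k>0$ therefore adds constant depth. The wiring needs only arithmetic on the end-points of patches, so the circuits are uniform. \qed
\end{proof}

\section{From Layers to Weighted Words}
Fix a stack. Position $i$ is \emph{free} at time $t$ if $F_t(\bar0)(i)\neq F_t(\bar1)(i)$. Let $V_t$ be the ordered set of these positions. By monotonicity, $F_t(x)(i)$ does not depend on $x$ when $i\notin V_t$.

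A position $i\in V_{t+1}$ has a window in $f_{t+1}$, and this window meets $V_t$. Its positions outside $V_t$ carry the neutral value, which is $0$ for type $\lor$ and $1$ for type $\land$. We may thus replace the window by its intersection with $V_t$. From now on $l(i)$ and $r(i)$ denote the first and last elements of this intersection. They are still non-decreasing in $i$.

For an interval $J$ with a given colour $\gamma$, define its \emph{image} at time $t$ by
\[
J_t=\{\,i\in V_t : F_t(\chi^\gamma_J)(i)=\gamma\,\}.
\]

\begin{lemma}\label{lem:image}
Each $J_t$ is an interval of $V_t$. If $J_t$ is empty, then so is $J_{t+1}$. Otherwise, let $a$ and $b$ be its first and last elements.
\begin{enumerate}
\item If $\gamma=1$ and $f_{t+1}$ has type $\lor$, or $\gamma=0$ and it has type $\land$, then\\ $J_{t+1}=\{i\in V_{t+1}: r(i)\geq a,\ l(i)\leq b\}$.
\item In the other two cases, $J_{t+1}=\{i\in V_{t+1}: l(i)\geq a,\ r(i)\leq b\}$.
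\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on $t$. In case 1, position $i$ gets colour $\gamma$ iff its nonempty window meets $J_t$. In case 2, it does so iff its window is contained in $J_t$. Both sets are intervals because $l$ and $r$ are non-decreasing. \qed
\end{proof}

The next lemma says that a run can be flipped if its image vanishes no later than the images of its neighbours.

\begin{lemma}\label{lem:flip}
Let $A,R,B$ be consecutive runs of a signal $y$, and let $y'$ arise by changing the colour of $R$. Suppose that $R_d=\emptyset$, and that $A_t,R_t,B_t$ are nonempty for all $t<d$. Then $F_t(y)=F_t(y')$ for all $t\geq d$.
\end{lemma}
\begin{proof}
By duality, assume that $R$ has colour $0$. We show by induction on $t$ that
\begin{itemize}
\item[](I) if $t\leq d$, then $F_t(y)$ and $F_t(y')$ agree outside $R_t$;
\item[](II) if $t<d$, then $A_t,R_t,B_t$ are adjacent intervals of $V_t$, in this order.
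\end{itemize}
The lemma follows from (I) for $t=d$. Both statements hold for $t=0$. Assume them for some $t<d$, and write $A_t=[a,p]$ and $B_t=[q,b]$. Then $R_t$ consists of the elements of $V_t$ strictly between $p$ and $q$. Since $y\geq\chi^1_A$ and $y\geq\chi^1_B$, the signal $F_t(y)$ is $1$ at $p$ and at $q$.

For (I), let $F_{t+1}(y)$ and $F_{t+1}(y')$ differ at $i$. Then $i$ is free, and its window meets $R_t$. If the layer has type $\land$, this means that $i\in R_{t+1}$. If it has type $\lor$, then $y\leq y'$ gives $F_{t+1}(y)(i)=0$. So the window contains neither $p$ nor $q$. It therefore lies inside $R_t$, and again $i\in R_{t+1}$.

For (II), suppose $t+1<d$. Put $(\alpha,\beta)=(l,r)$ if the layer has type $\lor$, and $(\alpha,\beta)=(r,l)$ otherwise. By Lemma~\ref{lem:image}, in both cases
\begin{align*}
A_{t+1}&=\{i:\beta(i)\geq a,\ \alpha(i)\leq p\},\\
R_{t+1}&=\{i:\alpha(i)>p,\ \beta(i)<q\},\\
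B_{t+1}&=\{i:\beta(i)\geq q,\ \alpha(i)\leq b\}.
\end{align*}
Let $i_0=\min R_{t+1}$, and take any $j\in A_{t+1}$. As $\alpha(j)\leq p<\alpha(i_0)$, we have $j<i_0$. Consider $i\in V_{t+1}$ with $j\leq i<i_0$. Then $a\leq\beta(j)\leq\beta(i)\leq\beta(i_0)<q$. Since $i\notin R_{t+1}$, it follows that $\alpha(i)\leq p$, and so $i\in A_{t+1}$. Thus $A_{t+1}$ ends immediately before $R_{t+1}$ begins. The argument for $B_{t+1}$ is the mirror image. \qed
\end{proof}

\begin{theorem}\label{thm:stack}
Given a signal $x$ and the table of a stack of $m$ layers on $n$ positions, one can compute $F_m(x)$ by uniform circuits of depth $O(\log(n+m))$ and size polynomial in $n$ and $m$.
\end{theorem}
\begin{proof}
We compute the bits $F_m(x)(g)$ in parallel. If $g\notin V_m$, the bit can be read from the table. Assume $g\in V_m$.

Let $h$ be least with $2^h>n$, and extend the set of positions to $[0,2^h]$. In each layer, give every new position $i$ the window $[i,i]$. Extend $x$ by zeros. Append a layer $f_{m+1}$ that copies the positions $0$, $g$ and $2^h$ and is $0$ elsewhere. The table of this extended stack is immediate from the given one. We have $V_{m+1}=\{0,g,2^h\}$. Write $\Phi(y)=F_{m+1}(y)(g)$, so that the required bit is $\Phi(x)$.

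The \emph{lifetime} $\delta_\gamma(J)$ of an interval $J$ of colour $\gamma$ is the least $t\leq m+1$ with $J_t=\emptyset$, or $m+2$ if there is none. Put
\[
w_\gamma(J)=2\delta_\gamma(J)+\gamma .
\]
As each $F_t$ is monotone, this is a weighting. It can be computed from the table in logarithmic depth. We show that $\Phi(x)=0$ iff $\nf(x)=\bar0$. Theorem~\ref{thm:words} then completes the proof.

Every word reachable from $x$ has colour $0$ at both end cells. So its end runs have lifetime $m+2$ and weight $2m+4$. An inner run contains neither end cell. If its lifetime is $m+2$, then its image at time $m+1$ is $\{g\}$.

\smallskip\noindent\emph{Flips preserve $\Phi$.} Let $R$ be a flippable run, with neighbours $A$ and $B$, in a word reachable from $x$. The lifetime of $R$ is at most those of $A$ and $B$. Suppose it is $m+2$. Then $A$ also has lifetime $m+2$. As $R$ is lighter, it has colour $0$ and $A$ has colour $1$. In particular $A$ is inner too. Hence $\Phi(\chi^1_A)=1$ and $\Phi(\chi^0_R)=0$. This contradicts $\chi^1_A\leq\chi^0_R$. So the lifetime of $R$ is at most $m+1$, and by Lemma~\ref{lem:flip} the flip preserves $\Phi$.

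\smallskip\noindent\emph{The value on $\nf(x)$.} If $\nf(x)=\bar0$, then $\Phi(x)=\Phi(\bar0)=0$, because $g$ is free. Otherwise $\nf(x)$ has inner runs. Let $R$ be one of least weight. It is lighter than its inner neighbours but not flippable, so it is heavier than an end run. Its weight is therefore $2m+5$, which means that it has colour $1$ and lifetime $m+2$. Thus $\Phi(x)=\Phi(\nf(x))\geq\Phi(\chi^1_R)=1$. \qed
\end{proof}

An \emph{upward stratified monotone circuit} is given as a sequence of levels, each ordered from left to right. The input bits form level $0$. Every other gate is the conjunction or disjunction of one or more gates of the preceding level, and no two wires cross.

\begin{theorem}\label{thm:strat}
The value problem for upward stratified monotone circuits is in \LS.
\end{theorem}
\begin{proof}
List the wires between two consecutive levels from left to right. Their sources are non-decreasing, and the wires entering one gate form a contiguous group. We simulate the level by three layers. The first copies the source of each wire to a position of its own. The second, of type $\lor$, reduces the group of each $\lor$-gate to one position holding its disjunction, and copies the other wires. The third, of type $\land$, takes the conjunction of each group. Unused positions get the constant $0$ and are never read.

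This stack can be built in logarithmic space, and its free positions after each layer are exactly the used ones. By Lemma~\ref{lem:image}, we can follow the image of an interval through the stack while storing only its first and last positions. So the table is computable in logarithmic space. Now apply Theorem~\ref{thm:stack} and $\NC^1\subseteq\LS$. \qed
\end{proof}

\section{Embedding Path Checking into $\NC^2$}
Fix a timed word and a formula in normal form. For a node $v$ of the formula, let $|v|$ be the number of nodes in its subtree, and let $\val(v)$ be its truth signal.

Let $u=v_0,v_1,\ldots,v_t=v$ be an upward path in the tree. At each $v_i$ with $i\geq1$, fix the operand that is off the path to its truth signal. By Proposition~\ref{prop:layer} we obtain a stack. Write $C_{v,u}$ for the map that it computes. Then $C_{v,u}(\val(u))=\val(v)$, and $C_{v,u}=C_{v,z}\circ C_{z,u}$ for every node $z$ on the path. Let $T(v,u)$ list the values of $C_{v,u}$ on all interval signals. The table of the stack consists of $T(v_0,u),\ldots,T(v_t,u)$.

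\begin{theorem}\label{thm:main}
Path checking for \mtl, and hence for \ltl, is in $\NC^2\cap\AC^1(\LS)$. In particular, it can be decided in deterministic space $O(\log^2N)$.
\end{theorem}
\begin{proof}
We work in rounds $j=0,1,2,\ldots$, maintaining the following invariant.
\begin{quote}
After round $j$ we know $\val(v)$ whenever $|v|\leq2^j$, and we know $T(v,u)$ whenever $u$ is in the subtree of $v$ and $|v|-|u|\leq2^j$.
\end{quote}
Round $0$ concerns only the leaves and the identity maps $C_{u,u}$. After $O(\log N)$ rounds we know the signal of the root.

Suppose that round $j$ is complete. If $z$ is in the subtree of $v$ and $|v|-|z|\leq2^j$, then we know the whole table of the stack from $z$ to $v$. By Theorem~\ref{thm:stack}, we can apply $C_{v,z}$ to \emph{any} signal in depth $O(\log N)$. Round $j+1$ has two phases, and each phase treats all its cases in parallel.

\smallskip\noindent\textbf{Phase 1:} $2^j<|v|\leq2^{j+1}$. Starting from $v$, descend to a child of size greater than $2^j$ as long as there is one. We reach an inner node $z$ with $|z|>2^j$ whose children have known signals. Apply the operator at $z$ to these signals to obtain $\val(z)$. Since $|v|-|z|<2^j$, we can then compute $\val(v)=C_{v,z}(\val(z))$.

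\smallskip\noindent\textbf{Phase 2:} $2^j<|v|-|u|\leq2^{j+1}$. Let $z$ be the lowest node on the path from $u$ to $v$ with $|z|-|u|>2^j$. Let $z_1$ be its child on the path and $z_2$ its other child. Then
\[
|z_1|-|u|\leq2^j,\qquad |z_2|<2^{j+1},\qquad |v|-|z|<2^j .
\]
So $T(z_1,u)$ is known from round $j$, and $\val(z_2)$ is known after Phase 1. For each interval signal $\chi$, read $C_{z_1,u}(\chi)$ from $T(z_1,u)$. Combine it with $\val(z_2)$ by the operator at $z$, which gives $C_{z,u}(\chi)$. Apply $C_{v,z}$ to the result. This yields $T(v,u)$.

\smallskip\noindent\emph{Complexity.} Before the first round we compute the normal form, the sizes of the subtrees, the paths between nodes, and all the nodes $z,z_1,z_2$ used above. For each modality we also determine which pairs of positions satisfy its time constraint. None of this depends on truth signals, and it takes logarithmic space. Given these data, applying one operator to two known signals takes depth $O(\log N)$. So does fetching the required signals and tables, where stacks are padded with identity layers to a common length. Each phase makes polynomially many parallel calls to the circuits of Theorem~\ref{thm:stack}.

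The algorithm thus consists of one logspace computation followed by $O(\log N)$ uniform $\NC^1$ computations. This places it in both $\NC^2$ and $\AC^1(\LS)$. \qed
\end{proof}

An \emph{upward layered} monotone circuit is like an upward stratified one, except that constant gates may occur on every level. Bundala and Ouaknine \cite[Section~3]{BO14} give a logspace reduction from its value problem to path checking for \ltl\ with past.

\begin{corollary}
The value problem for upward layered monotone circuits is in $\NC^2\cap\AC^1(\LS)$.
\end{corollary}

\section{Depth Lower Bounds for \ltlf}
Let $D(f)$ be the least depth of a fan-in two circuit for a Boolean function $f$. Let $\Delta(N)$ be the least depth of such a circuit for \ltlf\ path checking on inputs of length at most $N$, padded to length $N$. No uniformity or size bound is imposed here. By Theorem~\ref{thm:main}, $\Delta(N)=O(\log^2N)$.

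Our lower bounds use the fact that a word can hold truth tables, and that the modality $\F$ can look up a row in such a table.

\begin{lemma}\label{lem:lookup}
Let $f$ be computed by a circuit of depth $h\geq1$ whose gates are arbitrary Boolean functions of at most $k\geq2$ arguments. Then $D(f)\leq\Delta(N)+O(1)$ for some $N=2^{O(k+h\log k)}$.
\end{lemma}
\begin{proof}
Unfold the circuit into a tree, which has at most $k^{h+1}$ nodes. Order the gates so that each precedes its children. The word consists of one initial position followed by one block for each gate, in this order. If the gate $v$ computes $g_v$ from its children $v_1,\ldots,v_r$, its block has one position for each $z\in\{0,1\}^r$. At that position, $p_j$ holds iff $z_j=1$, and $q_v$ holds iff $g_v(z)=1$. The proposition $q_v$ is false outside this block. For each input variable of $f$ there is a further proposition, which carries the value of that variable at every position.

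For a leaf $v$, let $\phi_v$ be the proposition of its variable. For a gate $v$, let
\[
\phi_v=\F\Big(q_v\land\bigwedge_{j=1}^r\big((p_j\land\phi_{v_j})\lor(\neg p_j\land\neg\phi_{v_j})\big)\Big).
\]
We claim that, for each gate $v$, the formula $\phi_v$ has the value of $v$ at every position before the block of $v$. By induction, throughout that block each $\phi_{v_j}$ has the value of $v_j$. So within the block the big conjunction holds at exactly one position, namely the one whose $z$ lists the values of the children. There $q_v$ holds iff $v$ has value $1$. This proves the claim, and hence the formula of the root computes $f$ at the initial position.

The formula has $k^{O(h)}$ symbols, and the word has at most $1+2^kk^{h+1}$ positions. Each bit of the resulting instance is a constant or an input variable of $f$. \qed
\end{proof}

For $f:\{0,1\}^a\to\{0,1\}$ and $g:\{0,1\}^k\to\{0,1\}$, let $f\diamond g$ be the function of $ak$ bits that applies $f$ to the values of $g$ on $a$ disjoint blocks. Karchmer, Raz and Wigderson \cite{KRW95} conjectured that $D(f\diamond g)\approx D(f)+D(g)$. We need only the weak form, as stated by Meir \cite{Mei23}.

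\paragraph{Weak KRW conjecture.} There is a constant $c\geq1$ with the following property. For every non-constant $f$ on $a$ bits and every $k\geq2$, some $g$ on $k$ bits satisfies $D(f\diamond g)\geq D(f)+k-c\log(ak)$.

\begin{theorem}\label{thm:krw}
If the weak KRW conjecture holds, then $\Delta(N)=\Omega(\log^2N/\log\log N)$. In that case path checking is not in $\NC^1$ for any of \ltlf, \ltl\ and \mtl, even non-uniformly.
\end{theorem}
\begin{proof}
We iterate the composition as in \cite{KRW95}. Let $k$ be large, and put $h=\lfloor k/(2c\log k)\rfloor$. Let $f_0$ be the identity on one bit. For $i<h$, the conjecture gives a function $g_i$ on $k$ bits such that $f_{i+1}=f_i\diamond g_i$ satisfies
\[
D(f_{i+1})\geq D(f_i)+k-c\log(k^{i+1})\geq D(f_i)+k/2 .
\]
In particular $f_{i+1}$ is again non-constant. Hence $D(f_h)\geq hk/2=\Omega(k^2/\log k)$. On the other hand, $f_h$ has a circuit of depth $h$ with gates of arity $k$, and $h\log k\leq k$. Lemma~\ref{lem:lookup} gives $\Delta(2^{c'k})=\Omega(k^2/\log k)$ for some constant $c'$. As $\Delta$ is non-decreasing, the bound follows for all large $N$. \qed
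\end{proof}

Our last statement assumes no conjecture. Paterson and Valiant \cite{PV76} showed that every function with a circuit of size $s$ has depth $O(s/\log s)$, and we know of no better general bound.

\begin{theorem}\label{thm:pv}
Suppose $\Delta(N)=O(\log^\alpha N)$ for some $\alpha\geq1$. Then every function $f$ with a fan-in two circuit of size $s$ satisfies $D(f)=O((s\log s)^{\alpha/2})$.
\end{theorem}
\begin{proof}
We cut the circuit into blocks, as in the space-efficient simulations of Williams \cite{Wil25} and Shalunov \cite{Sha25}. List the gates in topological order, and split the list into blocks of at most $b=\lceil\sqrt{s\log s}\,\rceil$ gates, using $h=\lceil s/b\rceil$ blocks. Each gate is a function of at most $2b$ values, which are inputs or gates of earlier blocks. So Lemma~\ref{lem:lookup} applies with this $h$ and with $k=2b$. It gives $\log N=O(\sqrt{s\log s})$. \qed
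\end{proof}

\section{Discussion}
We have seen that first and last positions are enough to describe the action of a temporal context, even in the presence of binary modalities, and that this lowers the parallel complexity of path checking.
\begin{itemize}
\item Under the weak KRW conjecture, every logic between \ltlf\ and \mtl\ with past has path checking depth between $\Omega(\log^2N/\log\log N)$ and $O(\log^2N)$. In this sense Until, past modalities and time constraints together cost at most a factor of $\log\log N$.
\item The lower bound is conditional. By Theorem~\ref{thm:main}, an unconditional proof that path checking is not in $\NC^1$ would separate $\NC^1$ from $\NC^2$. By Theorem~\ref{thm:pv}, a proof that it is in $\NC^1$ would reduce every circuit of size $s$ to depth $O(\sqrt{s\log s})$.
\item The obstacle identified in \cite{BO14} is overcome by separating two tasks. Following one interval through a stratified circuit takes logarithmic space. Combining all the intervals then takes only logarithmic depth. In path checking, the first task is shared out among the rounds of the contraction.
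\item The circuits of Theorem~\ref{thm:words} have polynomial size of high degree, and we make no claim of practical efficiency.
\end{itemize}
We have not closed the gap of $\log\log N$, and we have not shown path checking to be complete for a standard class. We also leave open whether Theorem~\ref{thm:strat} extends to all one-input-face monotone planar circuits. Their value problem is \LS-hard \cite{CD06}, so such an extension would make it \LS-complete.

\end{document}
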